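\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{KP for random growth from a Cole--Hopf transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quastel and Remenik showed that the finite dimensional distributions of the KPZ
fixed point are governed by the matrix Kadomtsev--Petviashvili (KP) equation. We
give a short proof, for the same initial data and any number of points. The
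distribution function is a determinant $\det(I-K)$, and the operator $I-K$ itself
solves a heat equation and its third order companion. Its Cole--Hopf transform
therefore solves two Burgers equations, and hence KP. One integration by parts shows
that the transform is a constant plus a boundary term, and evaluation at the boundary
gives the theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Matrix KP equation for the KPZ fixed point}

Randomly growing interfaces in one dimension are expected to share a common large
scale limit. This is the \emph{KPZ fixed point} $\fh(t,x)$, a Markov process which
Matetski, Quastel and Remenik \cite{MQR} constructed from TASEP and whose transition
probabilities they expressed as Fredholm determinants. Quastel and Remenik \cite{QR}
then discovered that these determinants are governed by the KP equation, with the
Tracy--Widom laws corresponding to self-similar solutions. Their proof is a long
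computation with resolvents, in which a great many terms cancel. The aim of this
article is to replace that computation by a Cole--Hopf transformation.

The initial data $\fh_0$ is any element of $\mathrm{UC}$, the set of upper
semicontinuous functions $\fh_0\colon\rr\to[-\infty,\infty)$, not identically
$-\infty$, with $\fh_0(y)\le A(1+|y|)$ for some $A>0$. Fix arbitrary points
$x_1<\dots<x_n$ and levels $r_1,\dots,r_n$, and for $t>0$ and $x,r\in\rr$ put
\[
F(t,x,r)=\mathbb P_{\fh_0}\big(\fh(t,x_i+x)\le r_i+r,\ i=1,\dots,n\big).
\]
Thus $\p_x$ and $\p_r$ are the operators $\mathcal D_x=\sum_i\p_{x_i}$ and
$\mathcal D_r=\sum_i\p_{r_i}$ of \cite{QR}.

\subsection{Main results}

We first recall the formula for $F$. For $t>0$ and any $c$ with $tc+x>0$ let
\begin{equation}\label{eq:S}
S_{t,x}(z)=\frac1{2\pi\mathrm i}\int_{c+\mathrm i\rr}e^{tw^3/3+xw^2+zw}\,dw
=t^{-1/3}e^{\frac{2x^3}{3t^2}-\frac{zx}t}\Ai(t^{-4/3}x^2-t^{-1/3}z).
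\end{equation}
Let $B$ be a Brownian motion with diffusion coefficient $2$, let
$\tau_\pm=\inf\{s\ge0:B(s)\le\fh_0(\pm s)\}$, and set
\[
S^0_{t,x}(z,y)=S_{t,x}(z-y),\qquad
S^\pm_{t,x}(z,y)=\mathbb E_{B(0)=z}\big[S_{t,x-\tau_\pm}(B(\tau_\pm)-y)\,
\mathbf 1_{\tau_\pm<\infty}\big].
\]
Define $n\times n$ matrix kernels in the variables $u,v\ge0$ by
\begin{align*}
L^{\alpha,\beta}_{ij}(u,v)&=\int_\rr S^\alpha_{t,-x_i-x}(z,u+r_i+r)\,
S^\beta_{t,x_j+x}(z,v+r_j+r)\,dz,\\
N_{ij}(u,v)&=\frac{\mathbf 1_{i<j}}{\sqrt{4\pi(x_j-x_i)}}\,
\exp\Big(-\frac{(u+r_i-v-r_j)^2}{4(x_j-x_i)}\Big).
\end{align*}
The formula of \cite[Sec.~4]{MQR} is
\begin{equation}\label{eq:MQR}
F=\det(I-K),\qquad K=L-N,\qquad L=L^{-,0}+L^{0,+}-L^{-,+},
\end{equation}
where the determinant is given by its Fredholm series \eqref{eq:series}. This formula
is the starting point of \cite{QR} as well. Apart from it we use only textbook facts.

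Write $L^2$ and $H^k$ for the Lebesgue and Sobolev spaces of $\rr^n$-valued functions
on $[0,\infty)$, with no boundary condition. When $I-K$ is invertible on $L^2$, the
value at $(0,0)$ of the kernel of $(I-K)^{-1}K$ is the $n\times n$ matrix
\begin{equation}\label{eq:Q}
Q=W(0)=K(0,0)+\int_0^\infty K(0,v)W(v)\,dv,\qquad\text{where}\quad
W=(I-K)^{-1}K(\cdot,0).
\end{equation}
The following is \cite[Thm.~1.1]{QR}, together with the facts needed to state it.

\begin{thm}\label{thm:main}
Let $\fh_0\in\mathrm{UC}$. For all $t>0$ and $x,r\in\rr$ we have $F>0$, the operator
$I-K$ is invertible, and $\p_r\log F=\tr Q$. The matrices $Q$ and $q=\p_rQ$ are smooth
and satisfy
\begin{equation}\label{eq:KP}
\p_tq+\tfrac12\p_rq^2+\tfrac1{12}\p_r^3q+\tfrac14\p_x^2Q+\tfrac12[q,\p_xQ]=0.
\end{equation}
When $n=1$, the function $\phi=\p_r^2\log F$ solves
\begin{equation}\label{eq:KPII}
\p_t\phi+\tfrac12\p_r\phi^2+\tfrac1{12}\p_r^3\phi+\tfrac14\p_r^{-1}\p_x^2\phi=0,
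\end{equation}
with $\p_r^{-1}$ the antiderivative vanishing at $r=+\infty$.
\end{thm}

As in \cite{QR}, the equation is a consequence of three linear relations for the
kernel.

\begin{thm}\label{thm:kernel}
Let $K(u,v)=K(t,x,r;u,v)$ be a smooth $n\times n$ matrix function of $u,v\ge0$ and of
$(t,x,r)$ in an open subset of $\rr^3$. Assume that
\begin{enumerate}
\item[(0)] for each $k\ge0$, the integral operator $K$ is bounded from $L^2$ to $H^k$
and depends smoothly on $(t,x,r)$ in that operator norm,
\item[(1)] $\p_rK=(\p_u+\p_v)K$,
\item[(2)] $\p_tK=-\frac13(\p_u^3+\p_v^3)K$,
\item[(3)] $\p_xK=(\p_v^2-\p_u^2)K$.
\end{enumerate}
Wherever $I-K$ is invertible on $L^2$, the matrix $Q$ of \eqref{eq:Q} is smooth and
solves \eqref{eq:KP}.
\end{thm}

\begin{rem}\leavevmode
\begin{enumerate}
\item[1.] That (1)--(3) lead to KP goes back to the dressing method of Zakharov and
Shabat \cite{ZS}, see also \cite{PS}. There one derives a Lax pair from the Marchenko
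equation, identifies its coefficients by repeated integration by parts, and then works
out the compatibility condition. The direct proofs of P\"oppe \cite{Pop} (for $n=1$),
of \cite{QR}, and of Blower and Malham \cite{BM} expand the derivatives of $Q$ into
words in the resolvent and the derivatives of $K$, and match these words by means of a
product rule. Rodriguez \cite[Ch.~10]{Rod} obtains the matrix equation for one-sided
initial data from a general theory of Darboux transformations. For smooth compactly
supported KP data, Quastel and Rodriguez \cite{QRo} derive the scalar equation as a
limit of the Toda equation.

\item[2.] The algebraic mechanism used here is not new. Taking a logarithmic
derivative in an operator algebra and then projecting is Marchenko's method
\cite{Mar}, see also \cite{CS}. It is well known that the first two noncommutative
Burgers equations imply KP \cite{DMa,CMS}. The closest work is that of Dimakis and
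M\"uller-Hoissen \cite[Thm.~4.1]{DMa}, \cite{DMb}, who construct Wronskian solutions
in this way. Our identity \eqref{eq:ibp} has the form of their constraint, with the
derivative on the half-line in the role of their shift matrix. The integration by
parts behind it is also familiar, for instance from \cite{Pop,TW}. The contribution of
this article is the observation that \emph{the method applies to the operator $I-K$ as
it stands}, with no factorization or spectral representation of the kernel. We have
not found this in the literature. None of the results just mentioned is assumed below.

\item[3.] The saving comes from passing to the boundary only at the end. Until then
the unknown is a single operator and the nonlinear terms are ordinary operator
products. We integrate by parts once, we never expand a derivative of the resolvent,
and the whole nonlinear computation is \eqref{eq:B2}--\eqref{eq:opKP}.

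\item[4.] Thm.~\ref{thm:kernel} corresponds to \cite[Thm.~1.3]{QR}. Condition (0),
which makes the derivatives of the kernel into operators, replaces the trace class,
analyticity and small norm hypotheses made there. Appx.~\ref{app} shows that the
conclusion also holds for any family which is smooth in trace norm, without (0).
\end{enumerate}
\end{rem}

\noindent\textbf{Outline.} Thm.~\ref{thm:kernel} is proved in Sec.~\ref{sec:KP}. In
Sec.~\ref{sec:fp} we check that it applies to the kernel \eqref{eq:MQR}, including the
nonvanishing of the determinant, and deduce Thm.~\ref{thm:main}. The appendix is not
needed for either theorem.

\section{Derivation of KP from Burgers}\label{sec:KP}

We work with families $X=X(t,x,r)$ of operators on $H^\infty=\bigcap_kH^k$ which, for
some $m$ and every $k$, are smooth in the operator norm from $H^{k+m}$ to $H^k$. They
form an algebra in which $\p_t,\p_x,\p_r$ obey the Leibniz rule. We denote these
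derivatives by $X_t,X_x,X'$. By (0), the algebra contains
\[
D=\frac{d}{du},\qquad M=I-K,\qquad M^{-1}=I+KM^{-1}.
\]
Identities in it can be checked on smooth functions with compact support in
$[0,\infty)$, since these are dense in every $H^k$. Let $E\colon H^\infty\to\rr^n$ be
the evaluation $Ef=f(0)$, and define
\begin{equation}\label{eq:nabla}
\nabla X=X'-DX,\qquad\text{so that}\qquad\nabla(XY)=(\nabla X)Y+XY'.
\end{equation}

\subsection{The Cole--Hopf transform}

The kernel of $DK$ is $\p_uK$, so by (1) the kernel of $\nabla^kK$ is $\p_v^kK$.
Integrating by parts in $v$ gives $\nabla K=-KD-K(\cdot,0)E$. In particular the
columns of $K(\cdot,0)$ lie in $H^\infty$ and depend smoothly on $(t,x,r)$, and the
same is then true of $W=M^{-1}K(\cdot,0)$. Since $\nabla I=-D$, we have
\begin{equation}\label{eq:ibp}
\nabla M=-MD+K(\cdot,0)E.
\end{equation}
The Cole--Hopf transform of $M$ is therefore
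\[
U:=M^{-1}\nabla M=WE-D.
\]
Now $D$ and $E$ do not depend on $(t,x,r)$, and $EW=Q$. So for any partial derivative
$\p$ in $(t,x,r)$ of order at least one,
\begin{equation}\label{eq:E}
E\,(\p U)=(\p Q)\,E.
\end{equation}

\subsection{Two Burgers equations}

Conditions (3) and (2) say that $X=K$ solves the linear equations
\begin{equation}\label{eq:heat}
X_x+D^2X=\nabla^2X,\qquad -3X_t-D^3X=\nabla^3X.
\end{equation}
So does $X=I$, because $\nabla^kI=(-D)^k$. Hence $M$ is a solution. As $\nabla$
commutes with $\p_t$, $\p_x$ and left multiplication by $D$, so is $\nabla M=MU$.

Substitute $X=MU$ in \eqref{eq:heat} and expand using \eqref{eq:nabla}. The terms in
which $U$ is not differentiated cancel, because $M$ is a solution, and there remains
\[
MU_x=MU''+2(\nabla M)U',\qquad
-3MU_t=MU'''+3(\nabla M)U''+3(\nabla^2M)U'.
\]
Since $\nabla M=MU$ and $\nabla^2M=M(U^2+U')$, cancelling $M$ gives
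\begin{align}
U_x&=U''+2UU',\label{eq:B2}\\
-3U_t&=U'''+3UU''+3(U')^2+3U^2U'.\label{eq:B3}
\end{align}

\subsection{Proof of Thm.~\ref{thm:kernel}}

By \eqref{eq:B3} and then \eqref{eq:B2},
\[
12U_t+U'''+6(U')^2=-3\big(U'''+4UU''+2(U')^2+4U^2U'\big)=-3\big(U_x'+2UU_x\big).
\]
The $r$ derivative of the right hand side is $-3(U_x''+2U'U_x+2UU_x')$, while the $x$
derivative of \eqref{eq:B2} reads $U_{xx}=U_x''+2U_xU'+2UU_x'$. Therefore
\begin{equation}\label{eq:opKP}
\big(12U_t+U'''+6(U')^2\big)'+3U_{xx}+6[U',U_x]=0.
\end{equation}
Every factor in every term of \eqref{eq:opKP} is a derivative of $U$ of order at least
one. Multiply on the left by $E$ and move $E$ through the factors using \eqref{eq:E}.
Since $E$ maps onto $\rr^n$, it follows that \eqref{eq:opKP} holds with $Q$ in place
of $U$. Dividing by $12$ gives \eqref{eq:KP}.\qed

\section{The KPZ fixed point kernel}\label{sec:fp}

In this section $K=L-N$ is the kernel \eqref{eq:MQR}. Estimates and conjugations of
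the kind used below appear in \cite[Appx.~A]{MQR}. We prove the crude versions that we
need.

\subsection{Decay and the linear relations}\label{sec:decay}

\begin{lem}\label{lem:L}
The kernel $L$ is smooth in $(t,x,r,u,v)$ and extends holomorphically in $r$ to the
strip $|\im r|<1$. It and each of its partial derivatives are $O(e^{-2\re r-u-v})$,
uniformly for $u,v\ge0$, for $\re r$ bounded below, and for $(t,x)$ in compact subsets
of $(0,\infty)\times\rr$.
\end{lem}

\begin{proof}
Let $(t,x)$ range over a compact set, let $\re y$ be bounded below, and let
$|\im y|\le1$. Take any $\lambda\ge1$ such that $t\lambda+x\ge1$ on the compact set.
We claim that
\begin{equation}\label{eq:bounds}
|S^0_{t,x}(z,y)|\le Ce^{\lambda z-\lambda\re y},\qquad
|S^\pm_{t,x}(z,y)|\le Ce^{-\lambda|z|-\lambda\re y},\qquad z\in\rr.
\end{equation}
For $s\ge0$ and $b\in\rr$, represent $S_{t,x-s}(b-y)$ by \eqref{eq:S} with
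$c=\lambda+s/t$. At $w=c+\mathrm i\eta$ the exponent has real part
\[
-\tfrac23tc^3+(t\lambda+x)(c^2-\eta^2)+c(b-\re y)+\eta\im y.
\]
The integral over $\eta$ contributes a bounded factor, and $s=0$ gives the first
bound. If $b\le A(1+s)$, then $b\le2A(1+s)-|b|$, and so
$c(b-\re y)\le-\lambda|b|-\lambda\re y+C(1+s^2)$. The term
$-\frac23tc^3\le-\frac23s^3/t^2$ absorbs anything quadratic in $s$, whence
\[
|S_{t,x-s}(b-y)|\le Ce^{-\lambda\re y}\,e^{-\lambda|b|-\lambda^2s}.
\]
This applies at $(s,b)=(\tau_\pm,B(\tau_\pm))$. By optional stopping for the two
positive martingales $e^{\lambda B(s)-\lambda^2s}$ and
$e^{-\lambda B(s)-\lambda^2s}$, the expectation of the last factor on
$\{\tau_\pm<\infty\}$ is at most $\min(e^{\lambda z},e^{-\lambda z})$. This proves
\eqref{eq:bounds}. Derivatives in $t,x,y$ only insert a polynomial in $w$ into
\eqref{eq:S}, which the decay in $\eta$ and $s$ absorbs. So they can be taken under
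the expectation and obey the same bounds.

Now take $\lambda$ large, and use \eqref{eq:bounds} with $\lambda$ for $S^0$ and with
$\lambda+1$ for $S^\pm$. The three integrands defining $L$, and all their derivatives,
are then $O(e^{-|z|-2\re r-u-v})$. The lemma follows by dominated convergence.
\end{proof}

By the lemma each $\p_u^kL$ is smooth in $(t,x,r)$ in Hilbert--Schmidt norm, so $L$
satisfies (0). It satisfies (1) because $r$ enters only through $u+r$ and $v+r$. It
satisfies (2) and (3) because, by \eqref{eq:S},
$\p_tS^\alpha_{t,x}=-\frac13\p_y^3S^\alpha_{t,x}$ and
$\p_xS^\alpha_{t,x}=\p_y^2S^\alpha_{t,x}$.

The kernel $N$ is a Schwartz function of $u-v$ which does not depend on $(t,x,r)$. It
satisfies (0) by Young's inequality, and both sides of (1)--(3) vanish for it. Thus
$K$ satisfies (0)--(3).

\subsection{The determinant and its logarithmic derivative}\label{sec:det}

Since $N$ does not decay along the diagonal, we conjugate. Let $\delta=1/(2n+1)$,
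$(\Gamma f)_j(u)=e^{2j\delta u}f_j(u)$ and $\wt K=\Gamma K\Gamma^{-1}$. Then
\[
|\wt K(u,v)|\le Ce^{-\delta(u+v)},
\]
locally uniformly for $r$ in the strip. For $L$ this follows from Lem.~\ref{lem:L}.
For $N$ it follows from the Gaussian decay in $u-v$ and the identity
$2iu-2jv=(i+j)(u-v)-(j-i)(u+v)$, as only $i<j$ occurs.

Regard $\wt K$ as a scalar kernel on $\Xi=\{1,\dots,n\}\times[0,\infty)$. Once the
exponentials are absorbed into the measure it is a bounded continuous kernel on a
space of finite measure, so Fredholm's classical theory applies (see e.g.\
\cite[Sec.~3.4]{AGZ}). It says the following. By Hadamard's inequality, the series
\begin{align}
F=\det(I-K)&=\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{\Xi^m}
\det\big[K(\xi_a,\xi_b)\big]_{a,b=1}^m\,d\xi_1\cdots d\xi_m,\label{eq:series}\\
\Delta(\xi_0)&=\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{\Xi^m}
\det\big[K(\xi_a,\xi_b)\big]_{a,b=0}^m\,d\xi_1\cdots d\xi_m,\notag
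\end{align}
which are the same for $K$ and $\wt K$, converge locally uniformly in $r$. If
$F\neq0$, then $I-\wt K$ is invertible on $L^2$ and the kernel of
$(I-\wt K)^{-1}\wt K$ equals $\Delta(\xi_0)/F$ at $(\xi_0,\xi_0)$.

In particular $F$ is real analytic in $r$. It is also a distribution function in $r$.
If it vanished at one point it would vanish on a half-line, and so identically, which
is impossible. Hence $F>0$.

Next, $N^n=0$ and $L$ is compact, so $I-K=(I+N)-L$ is invertible on $L^2$ as soon as it
is injective. If $f=Kf$, then $f=\sum_{k=0}^{n-1}(-N)^kLf$. This is $O(e^{-u})$,
because $Lf$ is and $N$ preserves that bound. Thus $\Gamma f$ lies in $L^2$ and is
fixed by $\wt K$, so $f=0$.

Since $\Gamma$ is the identity at $u=0$, the $L^2$ function
$\Gamma^{-1}(I-\wt K)^{-1}\wt K(\cdot,0)$ solves the equation $(I-K)W=K(\cdot,0)$
defining $W$, and therefore $Q_{jj}=\Delta((j,0))/F$. Finally, replacing $r$ by $r+s$
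in \eqref{eq:series} amounts to replacing $[0,\infty)$ by $[s,\infty)$ in each of the
$m$ integrals. Differentiating term by term at $s=0$, and using the symmetry of the
integrand, we get
\begin{equation}\label{eq:trace}
\p_rF=\sum_{j=1}^n\Delta((j,0))=F\tr Q.
\end{equation}

\subsection{Proof of Thm.~\ref{thm:main}}

The first assertions were proved in Sec.~\ref{sec:det}. By Sec.~\ref{sec:decay},
Thm.~\ref{thm:kernel} applies on all of $(0,\infty)\times\rr^2$ and gives
\eqref{eq:KP}. If $n=1$, the commutator vanishes and $q=\phi$ by \eqref{eq:trace}.
Moreover $K=L$, so Lem.~\ref{lem:L} and \eqref{eq:Q} show that $\p_x^2Q\to0$ as
$r\to\infty$. Hence $\p_x^2Q=\p_r^{-1}\p_x^2\phi$, and \eqref{eq:KP} becomes
\eqref{eq:KPII}.\qed

\appendix
\section{Trace class and Hilbert--Schmidt kernels}\label{app}

We show that Thm.~\ref{thm:kernel} remains true if (0) is replaced by the assumption
that $K$ is smooth in $(t,x,r)$ in the Hilbert--Schmidt norm $\|\cdot\|_2$. This
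includes real analytic families of trace class operators.

Let $\rho$ be a smooth probability density supported in $(0,1)$, and put
$J_\ep f(u)=\int\rho(s)f(u+\ep s)\,ds$ and $K_\ep=J_\ep KJ_\ep^*$. The kernel of
$K_\ep$ is an average of translates of $K(u,v)$, so it satisfies (1)--(3). It
satisfies (0) because $J_\ep$ is bounded from $L^2$ to each $H^k$. As $\ep\to0$ the
contractions $J_\ep$ tend strongly to $I$. Hence $K_\ep\to K$ in $\|\cdot\|_2$, locally
uniformly and with all derivatives in $(t,x,r)$. Near any point where $I-K$ is
invertible, $I-K_\ep$ is then invertible for small $\ep$, and the corresponding matrix
$Q_\ep$ solves \eqref{eq:KP}.

If $T$ is a smooth kernel which satisfies (1) and is smooth in $\|\cdot\|_2$, then
\[
\int_0^\infty\big(|T(u,0)|^2+|T(0,u)|^2\big)\,du\le-\p_r\|T\|_2^2
\le2\|T\|_2\|\p_rT\|_2.
\]
Indeed, increasing $r$ translates both arguments of $T$, which gives equality in the
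first step for almost every $r$, and Fatou's lemma gives the inequality for every $r$.
Apply this to $K_\ep-K$ and its derivatives in $(t,x,r)$. It shows that
$K_\ep(\cdot,0)$ and $K_\ep(0,\cdot)$ converge in $L^2$, locally uniformly and with
all derivatives. The matrices $K_\ep(0,0)$ and the operators $(I-K_\ep)^{-1}$ converge
in the same sense. By \eqref{eq:Q}, $Q_\ep\to Q$ locally uniformly with all
derivatives, so $Q$ solves \eqref{eq:KP}.

\end{document}
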